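# Plain policy gradient attains the optimal ε⁻² rate: hidden convexity of base-stock policies and a sharp analysis of SGD

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen and Zhao proved a gradient-domination inequality for policy optimization in two classical inventory models. They asked for the optimal sample complexity of stochastic policy gradient in such models. Gradient domination gives $\varepsilon^{-3}$. We show that the answer is $\varepsilon^{-2}$ up to logarithms, and that the unmodified method attains it.

This follows from two general theorems. First, if a function becomes convex after an unknown smooth change of variables, the last iterate of projected SGD converges at the convex rate $\tilde O(T^{-1/2})$. Second, a landscape that has no spurious stationary points under a full family of linear perturbations is convex after a change of variables. In particular, the cost of a base-stock policy is a convex function of its mean inventory levels.

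We obtain $\tilde O(\varepsilon^{-2})$ bounds for inventory control with Markov-modulated demand, multi-echelon serial systems, the cash-balance problem, and finite MDPs.

## 1. Introduction

The basic method for minimizing the cost $f(\theta)$ of a parametrized policy is

$$\theta_{k+1}=\operatorname{Proj}_\Theta(\theta_k-\eta_k g_k),\tag{1}$$

where $g_k$ is an unbiased gradient estimate from one trajectory. It has been studied for inventory systems at least since Glasserman and Tayur [12]. The function $f$ is not convex. We ask whether this makes (1) converge at a slower rate than on a convex problem.

### Best previous results

**Structured policies.** Bhandari and Russo [2] prove global optimality for policy classes closed under policy improvement. Base-stock classes need not be closed. Chen and Zhao [7] nevertheless prove gradient domination, $f(\theta)-f^*\le \text{const}\cdot(\text{stationarity measure})$, for single-stage inventory with Markov-modulated demand and for cash balance. Their rates use exact gradients. They leave open the optimal sample complexity and the landscape under discrete demand. For finite horizons, Chen, Hu and Zhao [6] obtain $\tilde O(\varepsilon^{-1})$ samples when costs are strongly convex, which we do not assume.

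**The plain method.** Under gradient domination the known bound for plain stochastic policy gradient is $\tilde O(\varepsilon^{-3})$ [22]; see the recent comparison in [3]. For general gradient-dominated functions with a bounded-variance oracle, no method does better [18]. If $f$ is *hidden convex*, meaning convex after a change of variables, the best general bound for (1) is again $\tilde O(\varepsilon^{-3})$, due to Fatkhullin, He and Hu [10]. Barakat et al. [1] obtain $\sqrt T$ regret under a Hessian-compatibility condition, which makes gradient descent approximate a mirror descent.

**Other methods.** The exponent 2 is known for:

- policy mirror descent [16];
- variance reduction [3, 9];
- a preconditioned method for separable changes of variables [5];
- sample average approximation in inventory models [17].

Tyurin et al. [20] report $\tilde O(\varepsilon^{-2})$ for *unconstrained* hidden convex problems with a smooth change of variables. Their method runs in epochs, knows a radius enclosing a solution, and needs only second moments.

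The variance-reduction results need likelihood ratios or mean-square smooth gradient samples. Base-stock policies are deterministic, and their sample gradients are discontinuous in $\theta$.

### What is new

1. **SGD has the convex rate under hidden convexity (Theorem 1).** Suppose the change of variables has a Lipschitz Jacobian and the gradient samples are bounded. Then the last iterate of (1) is $\varepsilon$-optimal with high probability after $\tilde O(\varepsilon^{-2})$ steps. Constraints and nonsmooth $f$ are allowed. No compatibility condition, batching or restarting is needed. On a compact domain, the steps $c/\sqrt{k+1}$ work for every $c>0$.

2. **A criterion for hidden convexity (Theorem 2).** For a nondegenerate smooth map $m$, the function $f$ is hidden convex in the coordinates $m$ if and only if no perturbation $f-\langle\lambda,m\rangle$ has a suboptimal stationary point.

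3. **Base-stock costs are convex in mean inventory levels (Theorem 3).** This covers the inventory model of [7] and its multi-echelon extension. For a single stage it holds for arbitrary demand distributions (Corollary 4).

4. **Plain policy gradient needs $\tilde O(\varepsilon^{-2})$ trajectories** for these inventory systems, for nondegenerate cash-balance problems, and for directly parametrized finite MDPs (Theorems 3, 5 and 6). The exponent cannot be improved (Section 7).

**Conventions.** $|\cdot|$ is the Euclidean norm, and $\Theta\subseteq\mathbb R^d$ is closed and convex with normal cone $\mathcal N(\theta)$. A point is *stationary* if $-\nabla f(\theta)\in\mathcal N(\theta)$. A vector $v$ is *feasible at $\theta$* if $\langle\nu,v\rangle\le0$ for all $\nu\in\mathcal N(\theta)$.

For a discount factor $\gamma$, put $H=1/(1-\gamma)$. Let $\tau$ be an independent random time with $\Pr(\tau=t)=(1-\gamma)\gamma^t$. The cost of a policy is its expected cost in period $\tau$, as in [7]. The performance difference lemma [14] then reads

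$$f(z)-f(\theta)=\mathbb E_z\big[Q_\theta(s_\tau,\pi_z)-Q_\theta(s_\tau,\pi_\theta)\big].\tag{2}$$

Here $Q_\theta(s,\pi)$ is the total discounted cost of acting once by $\pi$ and then following $\pi_\theta$. The state $s_\tau$ is generated by $\pi_z$.

## 2. SGD under hidden convexity

Let $f$ attain its minimum $f^*$ at $\theta^*$. At any $\theta$, the oracle returns a vector of norm at most $G$ with conditional mean $\nabla f(\theta)$.

**Definition.** Let $\Theta$ have nonempty interior. The function $f$ is *smoothly hidden convex* if $f=F\circ m$, where:

- $F$ is convex and $m(\Theta)\subseteq\mathbb R^d$ is convex;
- $|m(\theta)-m(z)|\ge\mu|\theta-z|$ for some $\mu>0$;
- the Jacobian $J$ of $m$ is $L_m$-Lipschitz.

This is the definition in [10] with a Lipschitz Jacobian added. If $F$ is nonsmooth, $\nabla f(\theta)$ denotes a measurable selection from $J(\theta)^\top\partial F(m(\theta))$.

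The proof uses only a family of vector fields $v_z(\theta)$, continuous in $(z,\theta)\in\Theta^2$, with three properties.

- **(A1)** $v_z(\theta)$ is feasible at $\theta$, and $f(z)\ge f(\theta)+\langle\nabla f(\theta),v_z(\theta)\rangle$.
- **(A2)** The error $e_z(\theta)=v_z(\theta)-(z-\theta)$ vanishes at $\theta=z$. It is $\kappa\rho$-Lipschitz on $\{\theta\in\Theta:|\theta-z|\le\rho\}$ whenever $\kappa\rho\le1$.
- **(A3)** On a set $S\subseteq\Theta$, the field $v_{\theta^*}$ has norm at most $R$ and is $(1+\kappa R)$-Lipschitz.

Property (A1) is a form of invexity [13], and it makes every stationary point optimal. For convex $f$ one takes $v_z(\theta)=z-\theta$ and $\kappa=0$.

**Lemma 1.** Let $m$ have an $L_m$-Lipschitz Jacobian with $\|J^{-1}\|\le1/\mu$. Put $\kappa_0=L_m/\mu$ and

$$v_z(\theta)=J(\theta)^{-1}\big(m(z)-m(\theta)\big).\tag{3}$$

Then $|e_z(\theta)|\le\kappa_0|z-\theta|^2/2$. Properties (A2) and (A3) hold with $\kappa=3\kappa_0$ and any $R\ge\sup_S|v_{\theta^*}|$. If $f=F\circ m$ is smoothly hidden convex, (A1) holds too.

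*Proof.* The first bound is Taylor's estimate. Direct substitution gives

$$e_z(\theta)-e_z(\theta')=e_{\theta'}(\theta)+J(\theta)^{-1}\big(J(\theta')-J(\theta)\big)v_z(\theta').$$

Hence
$$|e_z(\theta)-e_z(\theta')|\le\kappa_0|\theta-\theta'|\big(\tfrac12|\theta-\theta'|+|v_z(\theta')|\big).$$

On the ball in (A2) we have $|v_z|\le2\rho$, which gives (A2). The same inequality gives (A3) when $|\theta-\theta'|\le2R$. Otherwise $|v_{\theta^*}(\theta)-v_{\theta^*}(\theta')|\le2R\le|\theta-\theta'|$.

In the hidden convex case, the curve $m^{-1}((1-t)m(\theta)+tm(z))$ stays in $\Theta$ and has initial velocity $v_z(\theta)$. So this vector is feasible. The inequality in (A1) is the subgradient inequality for $F$. ∎

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le GR$ and $0<\delta<1$, and put $A=1+\kappa R$ and $L=\ln(6T^2/\delta)$. Assume (A1)–(A3) with $S\supseteq\{f\le f(\theta_0)+\varepsilon\}$. Run (1) with deterministic steps $\eta_k\in[\eta/2,\eta]$, where

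$$\eta\le\frac{\varepsilon}{CAG^2L^3},\qquad \eta T\ge\frac{CR^2L}{\varepsilon}.\tag{4}$$

Then $f(\theta_T)-f^*\le\varepsilon$ with probability at least $1-\delta$. Thus $T=\tilde O\big((1+\kappa R)G^2R^2/\varepsilon^2\big)$ steps suffice.

If $S=\Theta$ and $\eta_k=c/\sqrt{k+1}$, then for every $c>0$ and $T\ge2$, with probability at least $1-\delta$,

$$f(\theta_T)-f^*=O\!\left(\frac{R^2L/c+cAG^2L^3}{\sqrt T}\right).\tag{5}$$

For convex $f$, the sum $\sum_k\langle v_z(\theta_k),\theta_{k+1}-\theta_k\rangle$ telescopes. In general it is a line integral of a field that is not a gradient. The next lemma controls such an integral, with a logarithmic loss, if the path moves at diffusive speed. We then use the same lemma inductively to prove that the path does move at that speed.

The lemma is a randomized form of Young's argument for Riemann sums [21]. Comparison with earlier iterates is borrowed from Shamir and Zhang [19].

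**Lemma 2.** Let $e$ be a vector field that is $\Lambda$-Lipschitz on the points $\theta_a,\dots,\theta_b$, and let $j=b-a\ge1$. Suppose $W_s\ge0$ and $|\theta_t-\theta_s|^2\le(t-s)W_s$ for all $a\le s<t\le b$ with $(s,t)\ne(a,b)$. Then

$$\sum_{k=a}^{b-1}\langle e(\theta_k),\theta_{k+1}-\theta_k\rangle\le\langle e(\theta_a),\theta_b-\theta_a\rangle+\Lambda\Big(\frac j2W_a+(1+\ln j)\sum_{a<s<b}W_s\Big).$$

*Proof.* Start from the partition $\{a,b\}$ and insert the interior indices in uniformly random order. Inserting $u$ between neighbours $s<t$ changes the left-endpoint Riemann sum by

$$\langle e(\theta_u)-e(\theta_s),\theta_t-\theta_u\rangle\le\tfrac\Lambda2\big(|\theta_u-\theta_s|^2+|\theta_t-\theta_u|^2\big).$$

Each pair becomes a pair of neighbours at most once. The total change is therefore at most $\frac\Lambda2\sum(t-s)W_s$, summed over the pairs other than $(a,b)$ that are ever neighbours.

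A pair at distance $h$ is ever a pair of neighbours with probability $1/h$ if exactly one member is an endpoint. If both are interior, the probability is $2/(h(h+1))$. In the expected sum, $W_a$ has coefficient $j-1$. Each interior $W_s$ has coefficient at most $1+\sum_{h<j}2/(h+1)\le1+2\ln j$. ∎

### Proof of Theorem 1

Write $f_k=f(\theta_k)$, $\Delta_k=\theta_{k+1}-\theta_k$ and $\zeta_k=g_k-\nabla f(\theta_k)$. Set

$$\omega=20\eta G^2L,\qquad r=\frac{R}{80AL}.$$

**Step 1: one iteration.** The vector $\nu=-\eta_kg_k-\Delta_k$ lies in $\mathcal N(\theta_{k+1})$. Both $\nu$ and $\Delta_k$ have norm at most $\eta G$.

Suppose $v_z$ is $\Lambda$-Lipschitz on $\{\theta_k,\theta_{k+1}\}$. Feasibility at $\theta_{k+1}$ gives $\langle v_z(\theta_k),\nu\rangle\le\Lambda\eta^2G^2$. By (A1),

$$\eta_k\big(f_k-f(z)\big)\le\langle v_z(\theta_k),\Delta_k\rangle+\eta_k\langle v_z(\theta_k),\zeta_k\rangle+\Lambda\eta^2G^2.\tag{6}$$

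**Step 2: the noise.** Fix $s<t$ and put $j=t-s$. Let each vector $u_k$ be determined before $g_k$ is drawn. By Hoeffding's lemma,
$$\exp\Big(\beta\sum\eta_k\langle u_k,\zeta_k\rangle-\tfrac12\beta^2\eta^2G^2\sum|u_k|^2\Big)$$
is a supermartingale. Take $\beta=2\lambda/(\eta G)^2$ with $\lambda>0$. By Markov's inequality, except with probability $e^{-L}$,

$$\sum_{k=s}^{t-1}\eta_k\langle u_k,\zeta_k\rangle\le\lambda\sum_{k=s}^{t-1}|u_k|^2+\frac{\eta\omega}{40\lambda}.$$

Apply this first with $u_k=v_{\theta_s}(\theta_k)$ and $\lambda=1/(32j)$. Apply it again with $\lambda=r/(Rj)$ and $u_k=v_{\theta^*}(\theta_k)$, replaced by zero if its norm exceeds $R$. By a union bound, with probability at least $1-\delta$, all $0\le s<t\le T$ satisfy

$$\sum_{k=s}^{t-1}\eta_k\langle v_{\theta_s}(\theta_k),\zeta_k\rangle\le\frac1{32j}\sum_{k=s}^{t-1}|v_{\theta_s}(\theta_k)|^2+\frac45j\eta\omega,\tag{7}$$

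$$\sum_{k=s}^{t-1}\eta_k\langle v_{\theta^*}(\theta_k),\zeta_k\rangle\le Rr+2ALj\eta\omega\qquad\text{if }\theta_s,\dots,\theta_{t-1}\in S.\tag{8}$$

The rest of the proof is deterministic on this event.

**Step 3: diffusive speed.** Call an index interval *short* if its iterates form a set of diameter at most $4r$. On a short interval, let $\ell$ be the minimum of $f_k$ and put $w_k=\eta(f_k-\ell+\omega)$. We claim that for $s<t$ in the interval,

$$|\theta_t-\theta_s|^2+\frac12\sum_{k=s}^{t-1}w_k\le5(t-s)w_s.\tag{9}$$

We use induction on $j=t-s$; the case $j=1$ needs no hypothesis. By (A2), $e_{\theta_s}$ is $1/(20L)$-Lipschitz on these iterates, so $v_{\theta_s}$ is 2-Lipschitz there.

Sum (6) over $s\le k<t$ with $z=\theta_s$. The left side equals $\sum(\eta_k/\eta)(w_k-w_s)$, which is at least $\frac12\sum w_k-jw_s$. The right side has four parts.

- The main part of the field telescopes:
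$$\sum\langle\theta_s-\theta_k,\Delta_k\rangle\le-\tfrac12|\theta_t-\theta_s|^2+\tfrac12j\eta^2G^2.$$
- By induction, Lemma 2 applies with $W_k=5w_k$. Since $e_{\theta_s}(\theta_s)=0$,
$$\sum\langle e_{\theta_s}(\theta_k),\Delta_k\rangle\le\tfrac18jw_s+\tfrac14\sum w_k.$$
- By induction, $|v_{\theta_s}(\theta_k)|^2\le20(k-s)w_s$. So (7) bounds the noise by $\frac5{16}jw_s+\frac45j\eta\omega$.
- The last term of (6) contributes $2j\eta^2G^2$.

Since $\frac52\eta^2G^2+\frac45\eta\omega\le\eta\omega\le w_s$, we obtain

$$\tfrac12|\theta_t-\theta_s|^2+\tfrac14\sum w_k\le\big(1+\tfrac18+\tfrac5{16}+1\big)jw_s\le\tfrac52jw_s.$$

This proves (9).

**Step 4: the values almost decrease.** We claim that every short interval $[a,b]$ satisfies

$$f_b\le\min_{a\le k\le b}f_k+30L\omega.\tag{10}$$

Suppose $s$ minimizes $f_k$ on $[s,b]$ and $j=b-s\ge2$. Inequality (9) on $[s,b]$ gives $\sum_{k=s}^{b-1}(f_k-f_s)\le10j\omega$. The terms are nonnegative, so one of the last $\lfloor j/2\rfloor\ge j/3$ terms is at most $30\omega$. Hence a minimizer $s'$ on $[b-\lfloor j/2\rfloor,b]$ has $f_{s'}\le f_s+30\omega$.

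Start from a minimizer on $[a,b]$ and repeat this at most $\log_2T$ times. We arrive at $b-1$ or $b$. Finally, (A1) at $\theta_b$ with $z=\theta_{b-1}$ gives $f_b-f_{b-1}\le2\eta G^2\le\omega$. This proves (10).

**Step 5: contraction over blocks.** Put

$$K=2520AL,\quad M=\lceil(K+1)L\rceil,\quad n=\lfloor T/M\rfloor,\quad E=31(K+1)L\omega+\frac{6Rr}{\eta n}.$$

For large $C$, condition (4) gives $T\ge\max\{M,GR/\varepsilon\}$ and $\eta G\le r$. Since $n\ge T/(2M)$, it also gives $E+30L\omega\le\varepsilon/2$.

Cut $[0,T]$ into consecutive blocks with shared endpoints. A block starting at $a$ is *complete* at the first $b$ with $|\theta_b-\theta_a|\ge r$ or $b-a=n$. The last block may be incomplete. Every block lies within distance $2r$ of its first iterate, so it is short. At least $M$ blocks are complete.

Consider a complete block $[a,b]$ whose iterates lie in $S$. Let $j=b-a$, and define $\ell$ and $w_k$ as in Step 3. By (9), $\sum_{k=a}^{b-1}w_k\le10jw_a$. Lemma 2 then gives

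$$\sum_{k=a}^{b-1}\langle v_{\theta^*}(\theta_k),\Delta_k\rangle\le2Rr+53ALjw_a.$$

Sum (6) with $z=\theta^*$ and $\Lambda=A$, and use (8):

$$\tfrac12\eta j(\ell-f^*)\le3Rr+60ALjw_a.$$

Either $j=n$, or $r^2\le|\theta_b-\theta_a|^2\le5jw_a$. In the second case $3Rr=240ALr^2\le1200ALjw_a$. So in both cases

$$\ell-f^*\le\frac{6Rr}{\eta n}+K(f_a-\ell+\omega).$$

Solving for $\ell$ and applying (10) gives

$$f_b-f^*-E\le\frac K{K+1}\,(f_a-f^*-E).\tag{11}$$

We check by induction that all blocks lie in $S$. If a block starts with $f_a\le\max\{f_0,f^*+E\}$, then (10) bounds all its values by $f_0+\varepsilon$. It therefore lies in $S$, and (11) passes the same starting bound to the next block.

By (A1) and (A3), $f_0-f^*\le GR$. Apply (11) to the complete blocks and (10) to the remainder:

$$f_T-f^*\le E+30L\omega+e^{-L}GR\le\varepsilon.$$

For (5), apply this result conditionally to the last $\lfloor T/2\rfloor$ steps. Use $\eta=2c/\sqrt T$ and the smallest $\varepsilon$ allowed by (4). If that $\varepsilon$ exceeds $GR$, use $f-f^*\le GR$ instead. ∎

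## 3. From benign landscapes to hidden convexity

In this section $\Theta$ is compact with nonempty interior, and $f$ is $C^1$. The map $m:\Theta\to\mathbb R^d$ satisfies the hypotheses of Lemma 1, but is not assumed injective. The *tilts* of $f$ are the functions

$$f_\lambda=f-\langle\lambda,m\rangle,\qquad\lambda\in\mathbb R^d.$$

In applications, $m(\theta)$ lists the discounted means of $d$ features under $\pi_\theta$. Then $f_\lambda$ is the objective of the same control problem with a different one-period cost. A landscape theorem that covers a whole class of costs can therefore be applied to every tilt.

**Theorem 2.**

(a) Suppose that, for every $\lambda$, every zero of $\nabla f_\lambda$ minimizes $f_\lambda$ on $\Theta$. Then $f=F\circ m$ for a convex function $F$ on $\mathbb R^d$. The fields (3) satisfy the inequality in (A1).

(b) The function $f$ is smoothly hidden convex with respect to $m$ if and only if, for every $\lambda$, every stationary point of $f_\lambda$ minimizes $f_\lambda$ on $\Theta$. In that case $|m(\theta)-m(z)|\ge\mu|\theta-z|$.

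*Proof.* (a) Put $\lambda(\theta)=J(\theta)^{-\top}\nabla f(\theta)$. Then $\theta$ is a zero of $\nabla f_{\lambda(\theta)}$, so it minimizes that tilt. This says that for all $z$,

$$f(z)\ge f(\theta)+\langle\lambda(\theta),m(z)-m(\theta)\rangle=f(\theta)+\langle\nabla f(\theta),v_z(\theta)\rangle.$$

Take $F(u)=\max_\theta\{f(\theta)+\langle\lambda(\theta),u-m(\theta)\rangle\}$.

(b) If $f$ is smoothly hidden convex, so is each tilt. Then (A1) shows that its stationary points are optimal.

Conversely, let $\nu\in\mathcal N(\theta)$ and $t>0$, and put $\lambda=\lambda(\theta)+tJ(\theta)^{-\top}\nu$. Then $\nabla f_\lambda(\theta)=-t\nu$, so $\theta$ minimizes $f_\lambda$. Hence

$$f(z)-f(\theta)-\langle\nabla f(\theta),v_z(\theta)\rangle\ge t\langle\nu,v_z(\theta)\rangle.\tag{12}$$

Letting $t\to\infty$ shows that $v_z(\theta)$ is feasible.

By Nagumo's invariance theorem, a Lipschitz field that is everywhere feasible generates a forward flow in $\Theta$. Along the flow $\dot\theta=v_z(\theta)$,

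$$m(\theta(t))-m(z)=e^{-t}\big(m(\theta(0))-m(z)\big).$$

So $m(\Theta)$ is convex. The speed is at most $e^{-t}|m(\theta(0))-m(z)|/\mu$. The flow therefore converges uniformly to a continuous retraction of $\Theta$ onto the fibre $m^{-1}(m(z))$.

This fibre is discrete because $J$ is invertible, and $\Theta$ is connected. Hence the fibre is $\{z\}$. Integrating the speed gives $|\theta(0)-z|\le|m(\theta(0))-m(z)|/\mu$. Part (a) supplies $F$. ∎

Part (a) rests on inverse optimality in the sense of Kalman [15]: every policy in the class is optimal for some cost. Means have been used as convex coordinates for truncation problems in [5, 11], as have occupancy measures for finite MDPs in [23].

Some bounds on policy parameters do not correspond to convex constraints on $m$. The next lemma handles them when no stationary point lies on them.

Let $\Theta$ be a polytope of diameter $D_\Theta$. Call a facet with outer unit normal $\nu$ *good* if, for every $\lambda$, every point of the facet with $\nabla f_\lambda=-t\nu$ for some $t>0$ minimizes $f_\lambda$.

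**Lemma 3.** Assume the hypothesis of Theorem 2(a). Let $u$ be a Lipschitz feasible field with $\langle\nabla f,u\rangle\le0$ on $\Theta$, and with $\langle\nu,u\rangle\le-1$ on every facet that is not good. Put $U=1+\sup|u|+D_\Theta\operatorname{Lip}(u)$. Then (A1)–(A3) hold with

$$S=\Theta,\qquad\kappa=3\kappa_0U,\qquad R=D_\Theta+\kappa_0UD_\Theta^2/2.$$

Such a field exists if $\nabla f$ is Lipschitz and every facet containing a stationary point of $f$ is good.

*Proof.* Use the fields
$$\tilde v_z(\theta)=v_z(\theta)+\tfrac{\kappa_0}2|z-\theta|^2u(\theta).$$
The inequality in (A1) is preserved because $\langle\nabla f,u\rangle\le0$.

On a good facet, (12) gives $\langle\nu,v_z\rangle\le0$. On any other facet, $\langle\nu,v_z\rangle\le|e_z|\le\kappa_0|z-\theta|^2/2$, and the added term offsets this. So $\tilde v_z$ is feasible.

The added term vanishes at $z$. Within distance $\rho$ of $z$ it is $\kappa_0(U-1)\rho$-Lipschitz. Together with Lemma 1, this gives (A2) and (A3).

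For existence, let $\Gamma$ be the union of the facets that are not good. Each $\theta\in\Gamma$ is nonstationary, so some interior point $p$ has $\langle\nabla f(\theta),\theta-p\rangle>0$. By compactness, finitely many points $p_i$ serve all of $\Gamma$. A large multiple of
$$\sum_i\langle\nabla f(\theta),\theta-p_i\rangle^+(p_i-\theta)$$
has the required properties. ∎

## 4. Serial inventory systems with Markov-modulated demand

### The model

We use the Clark–Scarf model [8] with $N$ stages and a finite Markov environment $i_t\in I$ with transition matrix $(p_{ij})$. Given $i_t$, the demand $D_t\ge0$ and the next environment $i_{t+1}$ are independent of each other and of the past. We write $\mathbb E_i$ for expectation over the demand in environment $i$.

The echelon inventory levels are $x_1\le\dots\le x_N$, and $x_{N+1}=\infty$. In each period one chooses $y_n\in[x_n,x_{n+1}]$ and pays $\sum_nc_{n,i}(y_n)$. The next levels are $y_n-D$. An echelon base-stock policy sets

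$$y_n=(x_n\vee\theta_{n,i})\wedge x_{n+1},\qquad\theta\in\Theta=[0,B]^d,\quad d=N|I|.$$

This is the classical optimal policy structure [4, 8]. As before, $f^*$ is the minimum over $\Theta$. We write $a=(n,i)$ for a coordinate and make four assumptions.

- **(S1)** Demands and initial levels have finite means. Given the environment, each has a density bounded by $\beta$.
- **(S2)** $\Pr(i_0=i,\ x_{0,n}<u<x_{0,n+1})\ge\alpha>0$ for all $n$, $i$ and $u\in[0,B]$.
- **(S3)** Each $c_a$ is convex, its derivative is Lipschitz, and $|c_a'|\le\bar c$.
- **(S4)** For some $\sigma>0$, all $n<N$ and all $i$,
$$\mathbb E\Big[\sum_{t=0}^{n-1}\gamma^tc'_{n-t,i_t}(-D_0-\dots-D_{t-1})\ \Big|\ i_0=i\Big]\le-\sigma.$$

In a simulation one can arrange (S2) with $\alpha=1/d$. Condition (S4) says that it pays to ship a unit downstream to fill an existing backorder.

For $N=1$, condition (S4) is empty. The inventory model of [7], under the first three parts of its Assumption 3, satisfies (S1)–(S3) with $\alpha=\rho_{\min}\nu_{\min}$.

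The gradient sample is the pathwise derivative [12]

$$g=\sum_nc'_{n,i_\tau}(y_{\tau,n})\,\nabla_\theta y_{\tau,n}.$$

It uses one trajectory of expected length $H$. One may replace $c'$ by an unbiased estimate bounded by $\bar c$, such as the derivative of the realized holding and backlog cost. The method then needs only samples of the demand and the environment.

Define the mean inventory levels

$$m_{n,i}(\theta)=\mathbb E\big[y_{\tau,n}\mathbf 1\{i_\tau=i\}\big].$$

**Theorem 3.** Assume (S1)–(S3).

(a) We have $f=F\circ m$ with $F$ convex. Moreover,
$$L_m\le12N^{3/2}\beta H,\qquad\|J^{-1}\|\le4\sqrt d\,H^2/\alpha.$$
If $N=1$, then $f$ is smoothly hidden convex.

(b) If (S4) also holds, then (A1)–(A3) hold on $\Theta$. The constants $\kappa$ and $R$ are polynomial in $d,H,B,\beta,1/\alpha,1/\sigma,\bar c$ and $\operatorname{Lip}(c')$, and $G=N\bar c$. Thus every stationary point is optimal, (5) holds, and $\tilde O(\varepsilon^{-2})$ trajectories suffice.

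### Proof

A tilt replaces $c_a(y)$ by $c_a(y)-\lambda_ay$. This preserves (S3), with a different $\bar c$, so Steps 1–3 apply to every tilt. The coupling in Step 1 and the contraction in Step 3 extend single-stage arguments from [7].

**Step 1: smoothness.** Use the same randomness for all $\theta$. Every $x_{t,n}$ and $y_{t,n}$ is then 1-Lipschitz in $\theta$. Given $i_t$, the variable $x_{t,n}$ has density at most $\beta$, so almost surely it equals no threshold.

Hence $\nabla y_{t,n}$ exists almost surely and is zero or a coordinate vector. It is determined by the $2N$ comparisons of thresholds with inventory levels in each period up to $t$. Dominated convergence gives $\mathbb Eg=\nabla f$, and clearly $|g|\le N\bar c$.

Let $h=|\theta-\theta'|$. A comparison can differ between $\theta$ and $\theta'$ only if the level is within $2h$ of the threshold. This has probability at most $4\beta h$. So the pathwise gradients at time $\tau$ differ with probability at most $8N\beta Hh$.

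When they differ, the pathwise Jacobians of the features differ by at most $\sqrt{2N}$ in norm. This gives the bound on $L_m$. In the same way,
$$\operatorname{Lip}(\nabla f)\le N\operatorname{Lip}(c')+16N^2\bar c\beta H.$$

**Step 2: marginal values.** Fix $\theta$. For a family $\Phi=(\Phi_a)$ of bounded continuous functions on $\mathbb R$, define the truncations

$$\Phi_a^>(x)=\Phi_a(x)\mathbf 1\{x>\theta_a\},\qquad\Phi_a^<(x)=\Phi_a(x)\mathbf 1\{x<\theta_a\},$$

with $\Phi_{0,j}^<=0$. Define

$$(\mathcal K\Phi)_{n,i}(y)=\sum_jp_{ij}\,\mathbb E_i\big[\Phi^>_{n,j}(y-D)+\Phi^<_{n-1,j}(y-D)\big].$$

These functions are continuous because $D$ has no atoms. The two terms define operators of sup-norm at most 1, and any product containing the second operator $N$ times vanishes. Hence $\|\mathcal K^t\|\le(1+t)^N$. The series $\Phi=\sum_t(\gamma\mathcal K)^tc'$ converges uniformly, and

$$\Phi=c'+\gamma\mathcal K\Phi.\tag{13}$$

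For any function $q$ and any $x\le x'$,

$$q\big((x\vee u)\wedge x'\big)=q(x\vee u)+q(x'\wedge u)-q(u).$$

By this identity and induction, the finite-horizon $Q$-functions of $\pi_\theta$ are sums of functions of the individual $y_n$. Their derivatives are the partial sums of the series for $\Phi$. In the limit, the $Q$-value of action $y$ in environment $i$ is $\sum_nq_{n,i}(y_n)$, with $q_a'=\Phi_a$.

Formula (2) now gives

$$f(z)-f(\theta)=\sum_a\int_{\theta_a}^{z_a}\Phi_a(u)P_a(z,u)\,du,\tag{14}$$

where $P_{n,i}(z,u)=\Pr_z(i_\tau=i,\ x_{\tau,n}<u<x_{\tau,n+1})$. This probability is continuous in $(z,u)$ by Step 1. By (S2) it is at least $\alpha/H$. Therefore

$$\partial_af(\theta)=P_a(\theta,\theta_a)\,\xi_a,\qquad\xi_a:=\Phi_a(\theta_a).\tag{15}$$

**Step 3: optimality.** Suppose each coordinate $a=(n,i)$ satisfies one of the following:

- $\xi_a=0$;
- $\theta_a=B$ and $\xi_a\le0$;
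- $n=N$, $\theta_a=0$ and $\xi_a\ge0$.

We show that $\theta$ is optimal. Define
$$\operatorname{drop}(\psi)=\sup_{y\le y'<B}\big(\psi(y)-\psi(y')\big).$$

In all three cases $\operatorname{drop}(\Phi_a^>)\le\operatorname{drop}(\Phi_a)$, since truncation creates no downward jump in $(-\infty,B)$. The same holds for $\Phi_a^<$ when $n<N$.

Put $\delta_n=\max_i\operatorname{drop}(\Phi_{n,i})<\infty$ and $\delta_0=0$. Since $D\ge0$ and $c_a'$ is nondecreasing, (13) gives $\delta_n\le\gamma(\delta_n+\delta_{n-1})$. By induction every $\delta_n$ is zero.

So each $\Phi_a$ is nondecreasing on $[0,B]$, and $\Phi_a(u)(u-\theta_a)\ge0$ there. By (14), $\theta$ is optimal.

Applied to the tilts, this proves the hypothesis of Theorem 2(a). It also shows that all facets are good, except possibly the facets $\theta_{n,i}=0$ with $n<N$. For $N=1$ it covers every stationary point, as Theorem 2(b) requires.

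**Step 4: the inverse Jacobian.** Take linear costs $c_a(y)=\lambda_ay$, so that $\nabla f=J^\top\lambda$. By (15), $|\xi|\le(H/\alpha)|J^\top\lambda|$. Put

$$\|\xi\|_*=\max_i\sum_n|\xi_{n,i}|,\qquad V=\max_i\sum_n\operatorname{TV}(\Phi_{n,i}),$$

where TV is total variation on $\mathbb R$. We have

$$\operatorname{TV}(\Phi_a^>)+\operatorname{TV}(\Phi_a^<)=\operatorname{TV}(\Phi_a)+2|\xi_a|.$$

Averaging translates does not increase total variation, so (13) gives $V\le\gamma(V+2\|\xi\|_*)$. The same estimate for successive partial sums, which are uniformly bounded, shows that $V<\infty$. Hence $V\le2\gamma H\|\xi\|_*$.

Now $\sup|\Phi_a|\le|\xi_a|+\operatorname{TV}(\Phi_a)$ and $\lambda_a=\xi_a-\gamma(\mathcal K\Phi)_a(\theta_a)$. Thus

$$\|\lambda\|_*\le\|\xi\|_*+2\gamma(\|\xi\|_*+V)\le4H\|\xi\|_*.$$

It follows that $|\lambda|\le4\sqrt d\,H|\xi|\le(4\sqrt d\,H^2/\alpha)|J^\top\lambda|$. Together with Theorem 2, this proves (a).

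**Step 5: the remaining facets.** For $N=1$, part (b) follows from Lemma 1. Let $N\ge2$.

If $y\le0$, then $y-D$ is almost surely below every threshold, and (13) reduces to

$$\Phi_{n,i}(y)=c_{n,i}'(y)+\gamma\sum_jp_{ij}\,\mathbb E_i\Phi_{n-1,j}(y-D).$$

So $\Phi_{n,i}(0)$ is the expectation in (S4). By (15), $\partial_af\le-\alpha\sigma/H$ on the facet $\theta_a=0$ when $n<N$. The field

$$u_a(\theta)=\frac H{\alpha\sigma}\Big(1-\frac{\theta_a}B\Big)\big(-\partial_af(\theta)\big)^+$$

therefore meets the conditions of Lemma 3. Step 1 bounds its size and Lipschitz constant, which proves (b). ∎

The bound on $J^{-1}$ does not involve the density bound $\beta$. This lets us treat discrete demand.

**Corollary 4.** Let $N=1$. Allow arbitrary nonnegative demands and an arbitrary initial level, with finite means, and arbitrary convex Lipschitz costs. Assume $\Pr(i_0=i,\ x_0\le0)\ge\alpha$ for all $i$, and put $\mu=\alpha/(4\sqrt d\,H^2)$.

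Then $m(\Theta)$ is convex, $|m(\theta)-m(z)|\ge\mu|\theta-z|$, and $f\circ m^{-1}$ is convex. In particular, every local minimum is global, and

$$f(\theta)-f^*\le\frac B\mu\,\limsup_{z\to\theta}\frac{(f(\theta)-f(z))^+}{|\theta-z|}.$$

*Proof.* Add independent uniform variables on $[0,h]$ to the demands, subtract another from $x_0$, and mollify the costs. Theorem 3 applies to the resulting $f_h$ and $m_h$. These converge uniformly to $f$ and $m$ as $h\to0$, so the inequality for $m$ passes to the limit.

Given $\theta$, $z$ and $t\in[0,1]$, there is a point $\theta^h$ with

$$m_h(\theta^h)=(1-t)m_h(\theta)+tm_h(z),\qquad f_h(\theta^h)\le(1-t)f_h(\theta)+tf_h(z).$$

A limit point $\theta_t$ satisfies the same relations for $m$ and $f$. This proves both convexity claims.

Finally take $z=\theta^*$. Then $|\theta_t-\theta|\le tB/\mu$ and $f(\theta)-f(\theta_t)\ge t(f(\theta)-f^*)$. Let $t\to0$. ∎

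The map $m$ does not depend on the costs. So for $N=1$, constraints such as a bound on expected backlog become convex in the same coordinates.

## 5. The cash-balance problem

We use the model of [7, §6.2] under the first three parts of its Assumption 4. The policy is

$$y=\pi_\theta(x)=(x\vee\theta_1)\wedge\theta_2,\qquad B_1\le\theta_1\le\theta_2\le B_2,$$

where $B_1<B_2$. The next state is $y-D$, and the one-period cost is

$$k_+(y-x)^++k_-(x-y)^++c(y).$$

Here $k_++k_-\ge0$, and $c$ is the expected holding and backlog cost. It is convex with a bounded Lipschitz derivative.

The real-valued i.i.d. demands and the initial state are independent, with finite means and bounded densities. Both $\Pr(x_0\le B_1)$ and $\Pr(x_0\ge B_2)$ are at least $\alpha$.

**Theorem 5.** The cost $f$ is a convex function of the mean transfers
$$m=\big(\mathbb E(y_\tau-x_\tau)^+,\ \mathbb E(x_\tau-y_\tau)^+\big).$$
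If no optimal parameter has $\theta_1=\theta_2$, then (A1)–(A3) hold on $\Theta$ for some $\kappa$ and $R$. Method (1) with pathwise gradients then satisfies (5).

In the excluded case it suffices to minimize $f(u,u)$, which is a convex function of one variable.

*Proof.* The coupling of Section 4, with two comparisons per period, shows that the pathwise gradient is bounded and unbiased. It also shows that $\nabla f$ and $J$ are Lipschitz. Tilts change $k_+$ and $k_-$, so we now allow these to be arbitrary real numbers.

The $Q$-value of action $y$ is $k_+(y-x)^++k_-(x-y)^++q(y)$. Let $\Phi=q'$, and let $\psi$ be the derivative of the value function. Then $\psi=-k_+$ below $\theta_1$, $\psi=k_-$ above $\theta_2$, and $\psi=\Phi$ in between. Both functions are bounded. With $\xi=(k_++\Phi(\theta_1),\ \Phi(\theta_2)-k_-)$, the Bellman equation gives

$$\Phi(y)=c'(y)+\gamma\,\mathbb E\psi(y-D),\qquad\psi=\Phi\circ\pi_\theta-\xi_1\mathbf 1_{x<\theta_1}-\xi_2\mathbf 1_{x>\theta_2}.\tag{16}$$

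By (2),
$$\nabla f=\big(\Pr(x_\tau<\theta_1)\,\xi_1,\ \Pr(x_\tau>\theta_2)\,\xi_2\big),$$
and both probabilities are at least $\alpha/H$.

Suppose $\xi_1\ge0\ge\xi_2$, with $\xi_1=0$ unless $\theta_1=B_1$, and $\xi_2=0$ unless $\theta_2=B_2$. Measure drops over all of $\mathbb R$. Then (16) gives
$$\operatorname{drop}\psi\le\operatorname{drop}\Phi\le\gamma\operatorname{drop}\psi.$$
So $\psi$ and $\Phi$ are nondecreasing, and in particular $k_++k_-\ge0$.

The $Q$-value is therefore convex in $y$, and $\pi_\theta(x)$ satisfies its first-order condition on $[B_1,B_2]$. By (2), $\theta$ is optimal. This proves the hypothesis of Theorem 2(a), and shows that the facets $\theta_1=B_1$ and $\theta_2=B_2$ are good.

Next take $c=0$, so that $\nabla f=J^\top(k_+,k_-)$. By (16), $\sup|\psi|\le\gamma\sup|\psi|+|\xi|$. Hence $|k_\pm|\le H|\xi|$ and $\|J^{-1}\|\le\sqrt2H^2/\alpha$. Theorem 2(a) gives the first claim.

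Every stationary point of the original $f$ is optimal [7, Theorem 5]. By assumption, none lies on the facet $\theta_1=\theta_2$. Lemma 3 completes the proof. ∎

## 6. Finite MDPs

Consider a finite MDP with action set $\mathcal A$ and costs in $[0,1]$. Assume every state has initial probability at least $\alpha$. The parameter $\theta_s$ is the action distribution at state $s$, so $\Theta$ is a product of simplices. With $d_\theta(s)=\Pr_\theta(s_\tau=s)\ge\alpha/H$, the policy gradient is
$$\nabla f(\theta)_{s,a}=d_\theta(s)Q_\theta(s,a).$$

To sample it, follow the policy to $s=s_\tau$ and take a uniformly random action $a$. Continue for an independent time distributed as $\tau$, and record the cost $\hat c$ of that period. Return $|\mathcal A|H\hat c$ times the coordinate vector of $(s,a)$. This sample is unbiased, and $G=|\mathcal A|H$.

**Theorem 6.** Properties (A1)–(A3) hold on $\Theta$ with $\kappa=5H^2\sqrt{|\mathcal A|}/\alpha$ and $R=\sqrt2H/\alpha$. Hence, with the steps of Theorem 1, the last iterate of (1) is $\varepsilon$-optimal with high probability after

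$$\tilde O\big(|\mathcal A|^{5/2}H^7\alpha^{-4}\varepsilon^{-2}\big)$$

trajectories.

*Proof.* Put $q_s(\theta)=d_z(s)/d_\theta(s)$ and $v_z(\theta)_s=q_s(\theta)(z_s-\theta_s)$. This vector is feasible. By (2), the inequality in (A1) holds with equality.

Coupling two policies gives $|d_\theta(s)-d_{\theta'}(s)|\le H\sqrt{|\mathcal A|}\,|\theta-\theta'|$. So $\ln q_s$ is $\kappa_0$-Lipschitz, where $\kappa_0=\kappa/5\ge1$.

Within distance $\rho\le1/\kappa_0$ of $z$, we have $|q_s-1|\le2\kappa_0\rho$, and $q_s$ is $3\kappa_0$-Lipschitz. Since $e_z(\theta)_s=(q_s-1)(z_s-\theta_s)$, this gives (A2).

Globally, $|v_z|^2\le2(H/\alpha)^2\sum_sd_z(s)^2\le R^2$. The derivative of $v_z$ has norm at most $\max_sq_s+\kappa_0|v_z|\le\kappa R$. This gives (A3). ∎

## 7. Optimality and limits

The exponent 2 cannot be improved, even in the simplest inventory model. Take $N=|I|=1$ and $B=3$. Let $x_0$ be uniform on $[-1,0]$ and $c(y)=\mathbb E|y-D|$. For $\varepsilon<1/8$, give $D$ density $\frac12\pm2\varepsilon$ on $[0,1]$ and $\frac12\mp2\varepsilon$ on $[2,3]$.

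Then $y_t=\theta$ in every period. So $f(\theta)=\mathbb E|\theta-D|$, which is convex with slope $\pm4\varepsilon$ on $[1,2]$. An $\varepsilon$-optimal $\theta$ lies below $3/2$ for one sign and above $3/2$ for the other.

The two demand laws have Kullback–Leibler divergence $O(\varepsilon^2)$. Any method that learns demand from samples and succeeds with probability $3/4$ therefore needs $\Omega(\varepsilon^{-2})$ samples. For finite MDPs, the same lower bound holds already for a two-armed bandit.

Our bounds are optimal in $\varepsilon$ up to logarithms. We do not claim optimal dependence on $H$, $d$ or $\alpha$. Theorem 1 needs bounded gradient samples and a Lipschitz Jacobian. For discrete demand we have therefore proved hidden convexity, but not the SGD rate. We do not treat the average-cost criterion.

## References

1. A. Barakat, A. Kontogiannis, V. Pollatos, I. Panageas, A. Varvitsiotis. Online learning on hidden-convex losses via algorithmic equivalence. arXiv:2605.26373, 2026.
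2. J. Bhandari, D. Russo. Global optimality guarantees for policy gradient methods. *Operations Research*, 2024.
3. L. Cesani, M. Papini, M. Restelli. Variance-reduced policy gradient is nearly minimax-optimal. arXiv:2610.13692, 2026.
4. F. Chen, J.-S. Song. Optimal policies for multiechelon inventory problems with Markov-modulated demand. *Operations Research*, 2001.
5. X. Chen, N. He, Y. Hu, Z. Ye. Efficient algorithms for a class of stochastic hidden convex optimization and its applications in network revenue management. *Operations Research*, 2025.
6. X. Chen, Y. Hu, M. Zhao. Landscape of policy optimization for finite horizon MDPs with general state and action. arXiv:2409.17138.
7. X. Chen, M. Zhao. Benign nonconvex landscape for policy optimization: infinite-horizon discounted MDPs with general state and action spaces. arXiv:2609.21433, 2026.
8. A. Clark, H. Scarf. Optimal policies for a multi-echelon inventory problem. *Management Science*, 1960.
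9. I. Fatkhullin, J. Etesami, N. He, N. Kiyavash. Sharp analysis of stochastic optimization under global Kurdyka–Łojasiewicz inequality. *NeurIPS*, 2022.
10. I. Fatkhullin, N. He, Y. Hu. Stochastic optimization under hidden convexity. arXiv:2401.00108.
11. Q. Feng, J. G. Shanthikumar. Supply and demand functions in inventory models. *Operations Research*, 2018.
12. P. Glasserman, S. Tayur. Sensitivity analysis for base-stock levels in multiechelon production-inventory systems. *Management Science*, 1995.
13. M. Hanson. On sufficiency of the Kuhn–Tucker conditions. *J. Math. Anal. Appl.*, 1981.
14. S. Kakade, J. Langford. Approximately optimal approximate reinforcement learning. *ICML*, 2002.
15. R. Kalman. When is a linear control system optimal? *J. Basic Engineering*, 1964.
16. G. Lan. Policy mirror descent for reinforcement learning. *Mathematical Programming*, 2023.
17. R. Levi, R. Roundy, D. Shmoys. Provably near-optimal sampling-based policies for stochastic inventory control models. *Mathematics of Operations Research*, 2007.
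18. S. Masiha, N. Kiyavash, P. Thiran. Sharp first-order lower bounds under α-Polyak–Łojasiewicz conditions. arXiv:2606.28278, 2026.
19. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization. *ICML*, 2013.
20. A. Tyurin, Q. Pham, V. Khrulkov, I. Oseledets. LongTails: automated research in optimization. arXiv:2611.13872, 2026.
21. L. C. Young. An inequality of the Hölder type, connected with Stieltjes integration. *Acta Mathematica*, 1936.
22. R. Yuan, R. Gower, A. Lazaric. A general sample complexity analysis of vanilla policy gradient. *AISTATS*, 2022.
23. J. Zhang, A. Koppel, A. S. Bedi, C. Szepesvári, M. Wang. Variational policy gradient method for reinforcement learning with general utilities. *NeurIPS*, 2020.
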